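\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\wu}{\widetilde u}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.1ex}}
\allowdisplaybreaks[3]

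\begin{document}
\title[Liftings and Young measures generated by $\BV$ functions]{A characterization of the liftings and Young measures generated by weakly* convergent $\BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all joint limits of the pairs $(u_i,Du_i)$ along weakly* convergent sequences in $\BV(\Om;\R^N)$, where $\Om\subset\R^n$ and $n\ge2$. Such a limit splits into two independent parts: a classical gradient Young measure carried by the graph of the limit function, and a part off the graph that is restricted only by a family of cell inequalities. It follows that every lifting is approximable. We also obtain necessary and sufficient conditions for the weak* lower semicontinuity of signed integrals $\int f(x,u,\nabla u)$ of linear growth, a formula for their relaxation, and an estimate showing that only the part off the graph can obstruct pointwise convergence.
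\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and $N\ge1$, let $\Om\subset\R^n$ be a bounded Lipschitz domain, and let $\{u_i\}_{i\in\N}$ converge weakly* to $u$ in $\BV(\Om;\R^N)$. We ask how the pairs $(u_i,Du_i)$ can behave in the limit, that is, which limits are possible for integrals $\int f(x,u_i,\nabla u_i)$ when $f$ grows linearly in its last argument. Beck and Lahti \cite{BL} proved that, given a $\BV$ function $w$, a subsequence converges pointwise almost everywhere with respect to the diffuse part of $|Dw|$. However, the measures $|Du_i|$ move with $i$, and they may concentrate exactly where $u_i$ is still far from $u$. The values taken there survive in the limit. They are recorded by the \emph{liftings} of Jerrard and Jung \cite{JJ} and of Rindler and Shaw \cite{RS2}, and the structure of these objects is the question that motivated \cite{BL}. In this paper we describe the limits completely.

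We work on the space
\[
X\coloneqq\Om\times\R^N\times\Sigma,\qquad
\Sigma\coloneqq\{(t,A)\in[0,\infty)\times\R^{N\times n}\colon t^2+|A|^2=1\},
\]
with points $(x,z,t,A)$ and projection $\pi(x,z,t,A)\coloneqq x$. Functions on $X$ are always extended to be positively $1$-homogeneous in $(t,A)$. Thus $f\in C_b(X)$ represents the integrand $f(x,z,1,A)$ together with its recession function $f_x(z,A)\coloneqq f(x,z,0,A)$. With $v\in\BV(\Om;\R^N)$ we associate the positive measure $\Gamma[v]$ on $X$ given by
\begin{align*}
\langle\Gamma[v],f\rangle\coloneqq{}&\int_\Om f(x,v,1,\nabla v)\,d\Ln
+\int_\Om f_x\Big(\widetilde v,\frac{dD^cv}{d|D^cv|}\Big)\,d|D^cv|\\
&+\int_{J_v}\int_0^1f_x\big(\theta v^++(1-\theta)v^-,(v^+-v^-)\otimes\nu_v\big)\,d\theta\,d\Hn.
\end{align*}
A limit of the measures $\Gamma[u_i]$ is a generalized Young measure in the sense of \cite{DM,AB}, with the additional variable $z$ as in \cite{RS2}. Oscillations are seen on $\{t>0\}$ and concentrations on $\{t=0\}$. We split $X$ into the part over the graph of $u$,
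\[
G\coloneqq\{(x,z,t,A)\in X\colon x\notin S_u,\ z=\wu(x)\},
\]
and its complement $G^c$.

We need three definitions. First, for $g\in C(\Sigma)$ and $Y\coloneqq(0,1)^n$, the quasiconvex envelope is
\[
Qg(t,A)\coloneqq\inf\Big\{\int_Yg(t,A+\nabla\varphi)\,d\Ln\colon\varphi\in C_c^\infty(Y;\R^N)\Big\}\in[-\infty,\infty).
\]
Second, a \emph{loop} is a smooth map $\psi\colon\R^n\to\R^N$ that is constant outside a compact set. Let $h(z,A)$ be continuous and positively $1$-homogeneous in $A$, with $|h(z,A)|\le C|A|$. We call $h$ \emph{admissible} if
\[
\int_{\R^n}h(\psi,\nabla\psi)\,d\Ln\ge0\qquad\text{for every loop }\psi.
\]
Third, let $u_{a,b,\nu}(y)$ equal $a$ if $y\cdot\nu>0$ and $b$ otherwise. The cost of a jump is
\begin{equation}\label{eq:K}
K_h(a,b,\nu)\coloneqq\frac1{\omega_{n-1}}\inf_\psi\,\langle\Gamma[\psi],h\rangle,
\end{equation}
where $\psi$ ranges over the bounded $\BV$ maps on the unit ball that agree with $u_{a,b,\nu}$ near its boundary.

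\begin{theorem}\label{thm:main}
Let $u\in\BV(\Om;\R^N)$ and let $\Gamma$ be a finite positive measure on $X$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There are $u_i\in\BV(\Om;\R^N)$, converging weakly* to $u$, with $\langle\Gamma[u_i],f\rangle\to\langle\Gamma,f\rangle$ for all $f\in C_c(X)$.
\item There are $u_i\in C^\infty(\overline\Om;\R^N)$, converging weakly* to $u$, with $\langle\Gamma[u_i],f\rangle\to\langle\Gamma,f\rangle$ for all $f\in C_b(X)$.
\item The measure $\Gamma$ has these four properties:
\begin{enumerate}[\upshape(Y1)]
\item $\langle\Gamma,t\,\varphi(x,z)\rangle=\int_\Om\varphi(x,u)\,d\Ln$ for all $\varphi\in C_c(\Om\times\R^N)$;
\item $\pi_\#(A\,\Gamma\mres G)=D^du$;
\item for every $g\in C(\Sigma)$, the density of $\pi_\#(g\,\Gamma\mres G)$ with respect to $\Ln$ is at least $Qg(1,\nabla u)$ almost everywhere;
\item for every admissible $h$,
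\[
\pi_\#(h\,\Gamma\mres G^c)\ge K_h(u^+,u^-,\nu_u)\,\Hn\mres J_u.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Without the variable $z$, gradient Young measures were characterized by Kinderlehrer and Pedregal \cite{KP} for Lipschitz maps, and by Kristensen and Rindler \cite{KR1} in $\BV$, see also \cite{KK}. Conditions (Y2) and (Y3) are their conditions, imposed on the part of $\Gamma$ over the graph alone. The rest of $\Gamma$ is governed by (Y4), and no condition links the two parts. We prove the theorem in Sections~\ref{sec:nec} and~\ref{sec:suf}. The Hahn--Banach strategy comes from \cite{KP,KR1}, the use of truncations in a blow-up argument from \cite{FM}, and the covering argument from \cite{BFM}. The points specific to our setting are that truncations separate the two parts of $\Gamma$, and that for $n\ge2$ a loop can be inserted anywhere, with any real multiplicity, at a negligible extra cost.

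Next we turn to liftings. Following \cite{RS2}, a finite $\R^{N\times n}$-valued measure $\gamma$ on $\Om\times\R^N$ is a \emph{lifting} if, for some $u\in\BV(\Om;\R^N)$ with mean zero,
\begin{equation}\label{eq:lifting}
\int_\Om\nabla_x\varphi(x,u)\,d\Ln+\int_{\Om\times\R^N}\nabla_z\varphi\,d\gamma=0
\qquad\text{for all }\varphi\in C_0^1(\Om\times\R^N).
\end{equation}
The \emph{elementary lifting} $\gamma[u]$ is the projection of $A\,\Gamma[u]$ to $\Om\times\R^N$, and weak* limits of sequences of elementary liftings are called \emph{approximable}. A structure theorem for these limits is given in \cite[Theorem 3.11]{RS2}, and \cite[Section 5]{BL} asks about their decomposition. To our knowledge, no description of the class was available. It turns out that the chain rule \eqref{eq:lifting} is the only constraint.

\begin{theorem}\label{thm:lifting}
Every lifting $\gamma$ is approximable. More precisely, there are $u_i\in C^\infty(\overline\Om;\R^N)$ with mean zero such that $\gamma[u_i]\to\gamma$ weakly* and
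\[
\lim_{i\to\infty}|Du_i|(\Om)\le(1+2\sqrt n)\,|\gamma|(\Om\times\R^N).
\]
\end{theorem}

Our second application concerns the functional $F(v)\coloneqq\int_\Om f(x,v,1,\nabla v)\,d\Ln$ on $W^{1,1}(\Om;\R^N)$ and its relaxation
\[
\overline F(u)\coloneqq\inf\Big\{\liminf_{i\to\infty}F(u_i)\colon u_i\in W^{1,1}(\Om;\R^N),\ u_i\to u\text{ weakly* in }\BV\Big\}.
\]
With $Q$ acting in the variables $(t,A)$, we put
\begin{align*}
I_f(u)\coloneqq{}&\int_\Om Qf(x,u,1,\nabla u)\,d\Ln+\int_\Om Qf\Big(x,\wu,0,\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|\\
&+\int_{J_u}K_{f_x}(u^+,u^-,\nu_u)\,d\Hn\ \in[-\infty,\infty).
\end{align*}

\begin{theorem}\label{thm:lsc}
Let $\Om$ be of class $C^1$, with outer normal $\nu_\Om$, and let $f$ be bounded and uniformly continuous on $\overline\Om\times\R^N\times\Sigma$. Consider the conditions
\begin{enumerate}[\upshape(L1)]
\item $f_x$ is admissible for every $x\in\Om$;
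\item $\int_{\{y\cdot\nu_\Om(x)<0\}}f_x(\psi,\nabla\psi)\,d\Ln\ge0$ for every $x\in\partial\Om$ and every loop $\psi$.
\end{enumerate}
If \textup{(L1)} fails, then $\overline F\equiv-\infty$. If \textup{(L1)} and \textup{(L2)} hold, then $\overline F=I_f$ on $\BV(\Om;\R^N)$. Finally, $F$ is sequentially lower semicontinuous on $W^{1,1}(\Om;\R^N)$ with respect to weak* convergence in $\BV$ if and only if \textup{(L1)} and \textup{(L2)} hold and $f(x,z,1,\cdot)$ is quasiconvex for all $(x,z)$.
\end{theorem}

The relaxation formula assumes no sign, coercivity or quasiconvexity. Formulas of this type go back to Ambrosio and Dal Maso \cite{ADM} and Fonseca and M\"uller \cite{FM}, see also \cite{BFM,RS2}. These works treat nonnegative recession functions, for which (L1) and (L2) are automatic. Signed integrands that do not depend on $z$ were treated in \cite{KR2,BKK}. Theorems~\ref{thm:lifting} and~\ref{thm:lsc} are proved in Section~\ref{sec:appl}.

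Finally, the part of $\Gamma$ off the graph controls the failure of pointwise convergence. We write $\Hn_\infty$ for the Hausdorff content and $u_i^*$ for the precise representative.

\begin{theorem}\label{thm:pointwise}
Let $u_i$, $u$ and $\Gamma$ be as in Theorem~\ref{thm:main}\textup{(i)}, and let $\lambda\coloneqq\pi_\#(\Gamma\mres G^c)$. For every compact set $E\subset\Om\setminus S_u$ and every $\delta>0$,
\[
\limsup_{i\to\infty}\Hn_\infty\big(\{x\in E\colon|u_i^*(x)-\wu(x)|>\delta\}\big)\le\frac{C(n)}\delta\,\lambda(E).
\]
In particular, if $\lambda(E)=0$, then a subsequence converges $\Hn$-almost everywhere on $E$.
\end{theorem}

For strictly convergent sequences, convergence $\Hn$-almost everywhere outside $S_u$ is due to Lahti \cite{La}. We prove Theorem~\ref{thm:pointwise} in Section~\ref{sec:pointwise}. In Section~\ref{sec:examples} we give examples, show that the assumption $n\ge2$ is needed, and state the limitations of the results.

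\section{Notation and preliminaries}

\subsection{General notation}
We denote by $\omega_{n-1}$ the volume of the unit ball in $\R^{n-1}$, and by $\|f\|$ the supremum of $|f|$ on $X$. We fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $E\subset\Om$ we write $\Gamma\mres E$ instead of $\Gamma\mres\pi^{-1}(E)$.

\subsection{Radon measures}
A bounded sequence of measures on $X$ converges \emph{vaguely} if it converges when tested with $C_c(X)$, and \emph{narrowly} if it converges when tested with $C_b(X)$. On finite positive measures the narrow topology is metrizable, and bounded tight sequences have narrowly convergent subsequences. For a finite positive measure $\Gamma$ on $X$ we use the disintegration $\Gamma=m\otimes\Gamma_x$, where $m=\pi_\#\Gamma$ and the $\Gamma_x$ are probability measures on the fibers. For this, and for the covering and differentiation theorems of Besicovitch, we refer to \cite[Chapter 2]{AFP}.

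\subsection{Functions of bounded variation}
We use the notation and the fine properties of $\BV$ functions from \cite[Chapter 3]{AFP}. Thus $S_u$ is the approximate discontinuity set, $\wu$ is the approximate limit outside $S_u$, and $J_u$ is the jump set. The diffuse part of $Du$ is $D^du=\nabla u\,\Ln+D^cu$. We have $\Hn(S_u\setminus J_u)=0$, and $|Du|$ vanishes on $\Hn$-null sets. In particular, $|Du|$ has no atoms. By Alberti's theorem \cite{Al}, $dD^cu/d|D^cu|$ has rank one $|D^cu|$-almost everywhere.

For a Lipschitz map $T$ of class $C^1$, the chain rule \cite[Theorem 3.96]{AFP} reads
\begin{equation}\label{eq:chain}
D(T\circ v)=\pi_\#\big(DT(z)A\;\Gamma[v]\big).
\end{equation}
If $v_B$ is the mean of $v$ on a ball $B$, then the trace and Poincar\'e inequalities give
\begin{equation}\label{eq:trace}
\int_{\partial B}|v-v_B|\,d\Hn\le C(n)|Dv|(B).
\end{equation}

We say that $v_i\to v$ \emph{area-strictly} if $v_i\to v$ in $L^1$ and $\Gamma[v_i](X)\to\Gamma[v](X)$. Every $v\in\BV(\Om;\R^N)$ is an area-strict limit of maps in $C^\infty(\overline\Om;\R^N)$, obtained by extension and mollification. We need the following continuity theorem of Rindler and Shaw \cite{RS1}, which builds on \cite{JJ}.

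\begin{proposition}\label{prop:strict}
If $v_i\to v$ area-strictly, then $\Gamma[v_i]\to\Gamma[v]$ narrowly.
\end{proposition}

The cited theorem gives vague convergence, and narrow convergence follows because the masses converge. Condition (Y1) identifies the limit function, as follows.

\begin{lemma}\label{lem:Y1}
If $v_i\to u$ in $L^1$ and $\Gamma[v_i]\to\Gamma$ vaguely, then \textup{(Y1)} holds. Conversely, if $\Gamma[v_i]\to\Gamma$ narrowly and \textup{(Y1)} holds, then $v_i\to u$ weakly* in $\BV(\Om;\R^N)$.
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence. For the second, note that (Y1) extends to bounded Borel functions $\varphi$. Test with $t\min\{|z-w(x)|,1\}$, where $w$ is continuous and close to $u$ in $L^1$. This shows that $v_i\to u$ in measure. As $|Dv_i|(\Om)$ is bounded, the maps $v_i-(v_i)_\Om$ are precompact in $L^1$. Hence the means are bounded, and $v_i\to u$ in $L^1$.
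\end{proof}

Note that (Y1) implies $\pi_\#(t\,\Gamma)=\Ln$, and that $t=0$ holds $\Gamma$-almost everywhere on $G^c$.

\subsection{Cell formulas}
The infimum defining $Qg$ is unchanged if $\int_Y$ is replaced by the mean over a ball. For $M>1$ and $a\ne b$ with $|a|,|b|<M$, let $K_h^M(a,b,\nu)$ be the infimum \eqref{eq:K} taken only over those $\psi$ with
\[
\|\psi\|_{L^\infty}<M\qquad\text{and}\qquad|D\psi|(B(0,1))<M\omega_{n-1}|a-b|.
\]
The map $u_{a,b,\nu}$ is such a competitor. Hence
\[
-M\|h\|\,|a-b|\le K_h^M\le\|h\|\,|a-b|,
\]
and $K_h^M\searrow K_h$ as $M\to\infty$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}[\upshape(a)]
\item For $f\in C_b(X)$, the functions $K^M_{f_x}(a,b,\nu)$ and $K_{f_x}(a,b,\nu)$ are upper semicontinuous in $(x,a,b,\nu)$.
\item If $h$ is admissible, then $|K_h(a,b,\nu)|\le C(n)\|h\|\,|a-b|$. If $h(z,A)=L(A)$ is linear, then $h$ is admissible and $K_h(a,b,\nu)=L((a-b)\otimes\nu)$.
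\item Let $h$ be admissible and $z\in\R^N$. Let $\mu$ be a finite positive measure on $\{|A|=1\}$ such that $P\coloneqq\int A\,d\mu$ has rank at most one. Then $Qh(z,0)=0$ and $\int h(z,A)\,d\mu\ge Qh(z,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi$ be a competitor for $(a,b,\nu)$. For a nearby triple $(a',b',\nu')$, the map $(\psi+u_{a'-a,b'-b,\nu})\circ O$ is a competitor, where $O$ is a rotation near the identity with $O\nu'=\nu$. These maps are uniformly bounded, and they converge area-strictly to $\psi$ as $(a',b',\nu')\to(a,b,\nu)$. Now apply Proposition~\ref{prop:strict}.

(b) Extend a competitor by the constant $a$ outside the unit ball. This adds a jump of mass $C(n)|a-b|$. The mollifications of the extension are loops, so Proposition~\ref{prop:strict} gives the lower bound for $K_h$. The claims for linear $h$ follow from the divergence theorem.

(c) Put $g\coloneqq h(z,\cdot)$. Testing admissibility with $z+\delta\varphi$ and letting $\delta\to0$, we get $Qg(0)=0$. The function $Qg$ is the decreasing limit of the functions $Q(\max\{g,-k\})$, which are quasiconvex \cite[Theorem 6.9]{Da}. These are locally uniformly bounded above and nonnegative at $0$, so by rank-one convexity they are locally uniformly bounded. Thus $Qg$ is real-valued, rank-one convex and positively $1$-homogeneous. Kirchheim and Kristensen \cite{KK} proved that such a function has a linear minorant $\ell$ touching it at any prescribed matrix of rank at most one. Taking this matrix to be $P$, we get $\int g\,d\mu\ge\int\ell\,d\mu=Qg(P)$.
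\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section we prove that (i) implies (iii) in Theorem~\ref{thm:main}. We compose the sequence with three kinds of truncations, each of which isolates one part of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)}$\Rightarrow$\textup{(iii)}]
By Proposition~\ref{prop:strict} and passage to a subsequence, we may assume that $u_i\in C^\infty(\overline\Om;\R^N)$ and $\sum_i\|u_i-u\|_{L^1}<\infty$. Lemma~\ref{lem:Y1} gives (Y1). We write $\Gamma=m\otimes\Gamma_x$.

\subsubsection*{Step 1.}
Let $T\colon\R^N\to\R^N$ be smooth and constant outside a compact set, and put $v_i\coloneqq T\circ u_i$ and $v\coloneqq T\circ u$. For $p\in C_b(\R^N\times\Sigma)$ define
\[
p^T(z,t,A)\coloneqq p(T(z),t,DT(z)A).
\]
For large $|z|$ this is a constant multiple of $t$. Hence the vague convergence and (Y1) give
\begin{equation}\label{eq:conv}
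p(v_i,1,\nabla v_i)\,\Ln\to\pi_\#(p^T\Gamma)\qquad\text{vaguely on }\Om.
\end{equation}
Fix $x\in\Om$. We call a radius $r$ \emph{good} if $B=B(x,r)\Subset\Om$, $m(\partial B)=0$, and $u_i|_{\partial B}$ converges in $L^1(\partial B)$ to the trace of $u$, which is the same from both sides. Almost all small radii are good. For good radii, the measures in \eqref{eq:conv} also converge when evaluated on $B$.

Let $\ell$ be affine. Choose radial cutoff functions $\eta_k\in C_c^\infty(B)$ increasing to $1$, and let $\psi_k\coloneqq\ell+\eta_k(v_i-\ell)$. Then
\begin{equation}\label{eq:collar}
\limsup_{k\to\infty}\int_{B\cap\{\eta_k<1\}}|(1,\nabla\psi_k)|\,d\Ln\le\int_{\partial B}|v_i-\ell|\,d\Hn.
\end{equation}
Now let $h$ be admissible and take $\ell\equiv v_B$, so that the $\psi_k$ are loops. Letting $k\to\infty$ and then $i\to\infty$, and using \eqref{eq:trace}, we obtain
\[
\pi_\#(h^T\Gamma)(B)\ge-\|h\|\int_{\partial B}|v-v_B|\,d\Hn\ge-C(n)\|h\|\,|Dv|(B).
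\]
Differentiating with respect to $m+|Dv|$ along good radii, we conclude that
\begin{equation}\label{eq:basic}
\pi_\#(h^T\Gamma)\ge-C(n)\|h\|\,|D(T\circ u)|\qquad\text{on }\Om.
\end{equation}

\subsubsection*{Step 2.}
We prove (Y4) over $\Om\setminus S_u$. For $c\in\Q^N$ and rational $\delta\in(0,1/2)$, take
\[
T(z)\coloneqq c+\big(1-\chi(|z-c|/\delta)\big)\,\chi(\delta|z-c|)\,(z-c).
\]
These maps are uniformly Lipschitz. Each is constant on $B(c,\delta)$ and is the identity on $\{2\delta\le|z-c|\le1/\delta\}$. By \eqref{eq:chain}, $|D(T\circ u)|$ vanishes on $\{x\notin S_u\colon|\wu(x)-c|<\delta\}$.

Hence, by \eqref{eq:basic}, for $m$-almost every $x\notin S_u$ we have $\langle\Gamma_x,h^T\rangle\ge0$ for all $(c,\delta)$ with $|\wu(x)-c|<\delta$. Let $\delta\to0$ along such pairs. Then $h^T$ vanishes at $z=\wu(x)$ and converges boundedly to $h$ at all other $z$. Thus $\langle\Gamma_x\mres G^c,h\rangle\ge0$.

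\subsubsection*{Step 3.}
We prove (Y4) over $S_u$, where the whole fiber lies in $G^c$. Take $T(z)=T_\delta(z)\coloneqq\chi(\delta|z|)z$ with rational $\delta>0$. By \eqref{eq:basic}, the part of $\pi_\#(h^T\Gamma)\mres S_u$ that is singular with respect to $\Hn\mres J_u$ is nonnegative. At $\Hn$-almost every $x\in J_u$, the remaining part has the density
\[
\theta_\delta(x)=\lim_{r\to0}\frac{\pi_\#(h^T\Gamma)(B(x,r))}{\omega_{n-1}r^{n-1}}.
\]
Fix such a point with jump triple $(a,b,\nu)$, suppose that $|a|,|b|<1/\delta$, and put $w\coloneqq u_{a,b,\nu}(\cdot-x)$. Since $T$ fixes $a$ and $b$, we have $\int_{B(x,r)}|v-w|\,d\Ln=o(r^n)$. So there are good radii $r\to0$ along which $\int_{\partial B}|v-w|\,d\Hn=o(r^{n-1})$.

In \eqref{eq:K}, rescaled to $B(x,r')$ with $r'>r$, use the competitor that equals $v_i$ in $B=B(x,r)$ and $w$ elsewhere. Letting $r'\searrow r$, we get
\[
\int_Bh(v_i,\nabla v_i)\,d\Ln+\|h\|\int_{\partial B}|v_i-w|\,d\Hn\ge\omega_{n-1}r^{n-1}K_h(a,b,\nu).
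\]
Letting $i\to\infty$ and then $r\to0$ gives $\theta_\delta(x)\ge K_h(a,b,\nu)$. As $\delta\to0$, the measures $\pi_\#(h^{T_\delta}\Gamma)$ converge to $\pi_\#(h\,\Gamma)$ in total variation. This completes the proof of (Y4).

\subsubsection*{Step 4.}
Applying \eqref{eq:conv} to the entries of $A$, we get $\pi_\#(DT_\delta(z)A\,\Gamma)=D(T_\delta\circ u)$. Letting $\delta\to0$ gives $\pi_\#(A\,\Gamma)=Du$. On the other hand, (Y4) for the functions $\pm A_{jk}$ and Lemma~\ref{lem:cell}(b) give
\begin{equation}\label{eq:jump}
\pi_\#(A\,\Gamma\mres G^c)=D^ju.
\end{equation}
Subtracting the two identities, we obtain (Y2).

\subsubsection*{Step 5.}
Let $g\in C(\Sigma)$, and take $T(z)\coloneqq c+\chi(|z-c|/\delta)(z-c)$ with $c$ and $\delta$ rational. For almost every $x$, the map $\ell(y)\coloneqq\wu(x)+\nabla u(x)(y-x)$ satisfies $\int_{B(x,r)}|u-\ell|\,d\Ln=o(r^{n+1})$, see \cite[Theorem 3.83]{AFP}. If $|\wu(x)-c|<\delta$, then $T\circ\ell=\ell$ near $x$, so the same estimate holds for $v$.

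Choose good radii $r\to0$ with $\int_{\partial B}|v-\ell|\,d\Hn=o(r^n)$. The definition of $Qg$ and \eqref{eq:collar} give
\[
\pi_\#(g^T\Gamma)(B)\ge\Ln(B)\,Qg(1,\nabla u(x))-o(r^n).
\]
Write $m=m^a\Ln+m^s$ for the Lebesgue decomposition. We have shown that for almost every $x$, and for all $(c,\delta)$ with $|\wu(x)-c|<\delta$,
\[
m^a(x)\langle\Gamma_x,g^T\rangle\ge Qg(1,\nabla u(x)).
\]
Let $\delta\to0$. On $G$ we have $g^T=g$. On $G^c$ we have $t=0$ almost everywhere, so that $g^T\to0$ boundedly. This proves (Y3).
\end{proof}

\section{Construction of generating sequences}\label{sec:suf}

In this section we complete the proof of Theorem~\ref{thm:main}. Let $\mathcal C$ be the narrow closure of $\{\Gamma[v]\colon v\in C^\infty(\overline\Om;\R^N)\}$. By Proposition~\ref{prop:strict}, it contains $\Gamma[v]$ for every $v\in\BV(\Om;\R^N)$. We define
\begin{align*}
\Y(u)&\coloneqq\{\Gamma\in\mathcal C\colon\Gamma\text{ satisfies (Y1)}\},\\
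\Y_0(u)&\coloneqq\{\Gamma\in\Y(u)\colon\pi_\#\Gamma\text{ has no atoms}\}.
\end{align*}
The set $\Y(u)$ is narrowly closed, and by Lemma~\ref{lem:Y1} it consists exactly of the measures that satisfy (ii). Note that $\Gamma[u]\in\Y_0(u)$.

\begin{lemma}\label{lem:glue}
If $\Gamma_0,\Gamma_1\in\Y(u)$ and $E\subset\Om$ is a Borel set, then
\[
\Gamma'\coloneqq\Gamma_0\mres E+\Gamma_1\mres(\Om\setminus E)\in\Y(u).
\]
Moreover, $\Y_0(u)$ is convex.
\end{lemma}

\begin{proof}
Let the smooth maps $v_i$ and $v_i'$ generate $\Gamma_0$ and $\Gamma_1$ as in (ii), and put $m\coloneqq\pi_\#(\Gamma_0+\Gamma_1)$. Given $\eps>0$, choose compact sets $E_0\subset E$ and $E_1\subset\Om\setminus E$ with $m(\Om\setminus(E_0\cup E_1))<\eps$. Choose $\eta\in C_c^\infty(\Om;[0,1])$ equal to $1$ near $E_0$ and to $0$ near $E_1$. The closure $Z$ of $\{0<\eta<1\}$ satisfies $m(Z)<\eps$. For $w_i\coloneqq\eta v_i+(1-\eta)v_i'$ and $f\in C_b(X)$ we have
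\begin{align*}
&\big|\langle\Gamma[w_i],f\rangle-\langle\Gamma[v_i],\eta f\rangle-\langle\Gamma[v_i'],(1-\eta)f\rangle\big|\\
&\qquad\le\|f\|\int_Z\big(2|(1,\nabla v_i)|+2|(1,\nabla v_i')|+|\nabla\eta|\,|v_i-v_i'|\big)\,d\Ln.
\end{align*}
Since $v_i-v_i'\to0$ in $L^1$, it follows that $\limsup_i|\langle\Gamma[w_i]-\Gamma',f\rangle|\le3\|f\|\eps$. Hence $\Gamma'\in\mathcal C$, and (Y1) is clear.

Now suppose that $m$ has no atoms, and let $\theta\in[0,1]$. Divide $\Om$ into Borel sets of diameter less than $1/k$, and take from each a subset with the fraction $\theta$ of its measure. The indicator functions of the resulting unions converge to $\theta$ weakly* in $L^\infty(m)$. The corresponding measures $\Gamma'$ therefore converge narrowly to $\theta\Gamma_0+(1-\theta)\Gamma_1$.
\end{proof}

For a loop $\psi$, let $\mu_\psi$ be the measure on $\R^N\times\Sigma$ given by $\langle\mu_\psi,p\rangle\coloneqq\int p(\psi,0,\nabla\psi)\,d\Ln$.

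\begin{lemma}\label{lem:loop}
If $\Gamma\in\Y(u)$, $\psi$ is a loop, and $\rho$ is a finite positive measure on $\Om$, then $\Gamma+\rho\otimes\mu_\psi\in\Y(u)$.
\end{lemma}

\begin{proof}
Condition (Y1) is unaffected, since $\mu_\psi$ is carried by $\{t=0\}$. The set $\mathcal C$ is closed, and $\rho$ is a narrow limit of finite sums of point masses. So it suffices to show that $\Gamma[v]+s\delta_{x_0}\otimes\mu_\psi\in\mathcal C$ for $v\in C^\infty(\overline\Om;\R^N)$, $x_0\in\Om$ and $s>0$. Rescaling $\psi$ multiplies $\mu_\psi$ by a constant, so we may assume that $\psi$ is constant outside a compact subset of $Y$. We extend $\psi|_Y$ periodically.

Let $r_k\coloneqq(s/k)^{1/(n-1)}$, which tends to $0$. Define $w_k(x)\coloneqq\psi(k(x-x_0)/r_k)$ in the cube $x_0+r_kY$, and $w_k\coloneqq v$ elsewhere. The jump of $w_k$ on the boundary of the cube has mass $O(r_k^{n-1})\to0$. The cube contains $k^n$ period cells of side $r_k/k$, and $k^n(r_k/k)^{n-1}=s$. Hence
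\[
\int_{x_0+r_kY}f(x,w_k,1,\nabla w_k)\,d\Ln\to s\int_Yf_{x_0}(\psi,\nabla\psi)\,d\Ln
\]
for all $f\in C_b(X)$. Thus $\Gamma[w_k]\to\Gamma[v]+s\delta_{x_0}\otimes\mu_\psi$ narrowly.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $f\in C_b(X)$ we have
\[
\inf_{\Gamma\in\Y_0(u)}\langle\Gamma,f\rangle\le I_f(u).
\]
If $f_x$ fails to be admissible for some $x\in\Om$, then the infimum is $-\infty$.
\end{proposition}

\begin{proof}
Suppose that $\int f_x(\psi,\nabla\psi)\,d\Ln<0$ for some $x$ and some loop $\psi$. Then this holds for all $x$ in a ball $U$. By Lemma~\ref{lem:loop}, $\Gamma[u]+s(\Ln\mres U)\otimes\mu_\psi\in\Y_0(u)$ for all $s>0$, which proves the last claim. We prove the inequality in three steps.

\subsubsection*{Step 1.}
Let $\varphi_1=0,\varphi_2,\ldots$ be dense in $C_c^\infty(Y;\R^N)$ with respect to the $C^1$ norm, and extend these maps periodically. For $(t,A)\in\Sigma$ put
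\[
f^k(x,z,t,A)\coloneqq\min_{j\le k}\int_Yf(x,z,t,A+\nabla\varphi_j)\,d\Ln.
\]
Then $f^k\in C_b(X)$, $f^k\le f$, and $f^k\searrow Qf$. We claim that for every $w\in\BV(\Om;\R^N)$ there is $\Gamma\in\Y(w)$ such that
\begin{equation}\label{eq:osc}
\langle\Gamma,f\rangle=\langle\Gamma[w],f^k\rangle
\quad\text{and}\quad
\Gamma(E\times\Sigma)\le C_k\,\Gamma[w](E\times\Sigma)
\end{equation}
for all Borel sets $E\subset\Om\times\R^N$. Here $C_k\coloneqq1+\max_{j\le k}\|\nabla\varphi_j\|_{L^1(Y)}$.

First let $w\in C^\infty(\overline\Om;\R^N)$ and $\alpha\coloneqq|(1,\nabla w)|$. As $\delta\to0$, the maps $w+\delta\alpha\,\varphi_j(\cdot/\delta)$ generate the element $\Gamma^j$ of $\Y(w)$ given by
\[
\langle\Gamma^j,p\rangle=\int_\Om\int_Yp\big(x,w(x),1,\nabla w(x)+\alpha(x)\nabla\varphi_j(y)\big)\,dy\,dx.
\]
We glue $\Gamma^1,\ldots,\Gamma^k$ by Lemma~\ref{lem:glue}, using at each $x$ the least index that attains the minimum in $f^k(x,w,1,\nabla w)$. This gives \eqref{eq:osc}.

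A general $w$ is an area-strict limit of smooth maps. The corresponding measures are tight by \eqref{eq:osc} and Proposition~\ref{prop:strict}, and any narrow limit point has the required properties.

\subsubsection*{Step 2.}
Next we modify $u$ near its jump set. Fix $k\in\N$ and $M>1$, and let $J_M\coloneqq\{x\in J_u\colon|u^+|,|u^-|<M\}$. Define
\[
\kappa_M\coloneqq K^M_{f_x}(u^+,u^-,\nu_u)\ \text{ on }J_M,\qquad
\kappa_M\coloneqq\|f\|\,|u^+-u^-|\ \text{ on }J_u\setminus J_M.
\]
Let $0<\eps<1/2$. For $x\in J_M$ with jump triple $(a,b,\nu)$, choose a competitor $\psi_x$ for $K^M_{f_x}(a,b,\nu)$ whose value is less than $\kappa_M(x)+\eps|a-b|$. Put
\[
\psi_{x,r}\coloneqq\psi_x\big((\cdot-x)/r\big),\qquad s_{x,r}\coloneqq\omega_{n-1}r^{n-1}|a-b|.
\]
For $\Hn$-almost every $x\in J_M$ there are arbitrarily small $r<\eps$ such that $B=B(x,r)\Subset\Om$, $|Du|(\partial B)=0$, and
\begin{gather}
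|Du|(B\cap J_M)\ge s_{x,r}/2,\qquad(\Ln+|Du|)(B\setminus J_M)\le\eps s_{x,r},\label{eq:ball1}\\
\int_{\partial B}|u-\psi_{x,r}|\,d\Hn\le\eps s_{x,r},\label{eq:ball2}\\
\langle\Gamma[\psi_{x,r}]\mres B,f\rangle\le\int_{B\cap J_M}\kappa_M\,d\Hn+2\eps s_{x,r}.\label{eq:ball3}
\end{gather}
Indeed, \eqref{eq:ball1} holds for all small $r$ by rectifiability and differentiation of measures. Radii satisfying \eqref{eq:ball2} are found as in Step~3 of Section~\ref{sec:nec}. Finally, after division by $r^{n-1}$, the left-hand side of \eqref{eq:ball3} tends to $\langle\Gamma[\psi_x],f_x\rangle$ by dominated convergence, while the integral on the right tends to $\omega_{n-1}\kappa_M(x)$ for almost every $x$.

By the Vitali--Besicovitch theorem, there are finitely many such balls $B_j=B(x_j,r_j)$, with disjoint closures, such that $|Du|(J_M\setminus\bigcup_jB_j)<\eps$. By \eqref{eq:ball1} we have $\sum_js_{x_j,r_j}\le2|Du|(\Om)$. Let $w_\eps\coloneqq\psi_{x_j,r_j}$ in $B_j$, and $w_\eps\coloneqq u$ elsewhere. The balls have total volume $O(\eps)$, so $w_\eps\to u$ in $L^1$ as $\eps\to0$. Using \eqref{eq:ball1}--\eqref{eq:ball3} and $f^k\le f$, we get
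\begin{equation}\label{eq:energy}
\langle\Gamma[w_\eps],f^k\rangle\le\langle\Gamma[u]\mres(\Om\setminus J_u),f^k\rangle+\int_{J_u}\kappa_M\,d\Hn+C\eps,
\end{equation}
with $C$ independent of $\eps$.

Moreover,
\[
\pi_\#\Gamma[w_\eps](\overline B_j)\le(M+1)s_{x_j,r_j}\le2(M+1)|Du|(B_j).
\]
Inside the balls we have $|w_\eps|\le M$. The total mass of $\Gamma[w_\eps]$ over their boundaries is $O(\eps)$, and elsewhere $\Gamma[w_\eps]=\Gamma[u]$. Since the radii are less than $\eps$, the measures $\Gamma[w_\eps]$ are tight along any sequence $\eps\to0$, and every limit point of $\pi_\#\Gamma[w_\eps]$ is at most $2(M+1)(\Ln+|Du|)$.

\subsubsection*{Step 3.}
Apply Step~1 to $w_\eps$ and let $\eps\to0$. By \eqref{eq:osc}, a subsequence of the resulting measures converges narrowly to some $\Gamma\in\Y(u)$ with $\pi_\#\Gamma\le C(\Ln+|Du|)$. Thus $\Gamma\in\Y_0(u)$, and \eqref{eq:energy} gives
\[
\langle\Gamma,f\rangle\le\langle\Gamma[u]\mres(\Om\setminus J_u),f^k\rangle+\int_{J_u}\kappa_M\,d\Hn.
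\]
As $k,M\to\infty$, the right-hand side decreases to $I_f(u)$ by monotone convergence.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $\Gamma$ satisfies \textup{(Y1)--(Y4)}. Let $f\in C_b(X)$ be such that $f_x$ is admissible for every $x\in\Om$. Then $\langle\Gamma,f\rangle\ge I_f(u)$.
\end{proposition}

\begin{proof}
Write $\Gamma=m\otimes\Gamma_x$ and $m=m^a\Ln+m^s$. We estimate three contributions.

Choose a countable dense subset of $C(\Sigma)$, and a null set outside which (Y3) holds for all of its members. Every $g\in C(\Sigma)$ is a uniform limit of members $g_k\ge g$, and then $Qg_k\ge Qg$. So the same null set works for all $g$. In particular,
\[
m^a(x)\langle\Gamma_x\mres G,f\rangle\ge Qf(x,u(x),1,\nabla u(x))\qquad\text{for $\Ln$-almost every }x.
\]

For $m^s$-almost every $x$, the measure $\Gamma_x$ is carried by $\{t=0\}$, by (Y1). By (Y2), the function $P(x)\coloneqq\langle\Gamma_x\mres G,A\rangle$ satisfies $P\,m^s=D^cu$. So $P$ has rank at most one, by Alberti's theorem. Lemma~\ref{lem:cell}(c) now gives
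\[
\int_\Om\langle\Gamma_x\mres G,f\rangle\,dm^s\ge\int_\Om Qf\Big(x,\wu,0,\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|.
\]

Finally, (Y4) implies \eqref{eq:jump}, so that $\Hn\mres J_u=\theta m$ for some $\theta\ge0$. For each admissible $h$, condition (Y4) says that
\begin{equation}\label{eq:fiber}
\langle\Gamma_x\mres G^c,h\rangle\ge\theta(x)K_h(u^+(x),u^-(x),\nu_u(x))
\end{equation}
for $m$-almost every $x$, where the right-hand side is zero outside $J_u$. Again one null set serves for all $h$. To see this, consider on $\R^N\times\{|A|=1\}$ the sums of a rational constant and a member of a countable dense set of compactly supported continuous functions. Every admissible $h$ is a bounded pointwise limit of such sums $h_k\ge h$. These are admissible, and $K_{h_k}\ge K_h$.

We may therefore take $h=f_x$ in \eqref{eq:fiber}. Since $t=0$ almost everywhere on $G^c$, we get
\[
\langle\Gamma\mres G^c,f\rangle\ge\int_{J_u}K_{f_x}(u^+,u^-,\nu_u)\,d\Hn.
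\]
Adding the three contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, conclusion]
Clearly (ii) implies (i). Let $\Gamma$ satisfy (iii). Propositions~\ref{prop:upper} and~\ref{prop:lower} show that
\[
\langle\Gamma,f\rangle\ge\inf_{\Gamma'\in\Y_0(u)}\langle\Gamma',f\rangle\qquad\text{for all }f\in C_b(X).
\]
The set $\Y_0(u)$ is convex and nonempty. We apply the Hahn--Banach theorem in the space of finite signed measures on $X$, with the weak topology induced by $C_b(X)$. It follows that $\Gamma$ lies in the closure of $\Y_0(u)$, and hence in $\Y(u)$. This is (ii).
\end{proof}

\section{Liftings and lower semicontinuity}\label{sec:appl}

In this section we deduce Theorems~\ref{thm:lifting} and~\ref{thm:lsc}. For the first we need to know that divergence-free measures behave like superpositions of closed curves. This principle is due to Ma\~n\'e \cite{Ma} and Smirnov \cite{Sm}, and we include a short proof in the form we need.

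\begin{lemma}\label{lem:curves}
Let $h$ be admissible, let $j\in\{1,\ldots,n\}$, and put $q(z,a)\coloneqq h(z,a\otimes e_j)$. Then $\int q(c,c')\,ds\ge0$ for every closed polygonal curve $c$ in $\R^N$. Moreover, if $\sigma$ is a finite $\R^N$-valued measure on $\R^N$ with $\operatorname{div}\sigma=0$, then $\sigma$ has no atoms, $\sigma(\R^N)=0$, and
\[
\int_{\R^N}q\Big(z,\frac{d\sigma}{d|\sigma|}\Big)\,d|\sigma|\ge0.
\]
\end{lemma}

\begin{proof}
Parametrize $c$ as a smooth $1$-periodic map that is constant near $0$. Let $y'$ denote the coordinates other than $y_j$, and let $\eta\in C_c^\infty((0,1)^{n-1};[0,1])$. Test admissibility with the loop that equals $c(0)+\eta(y')(c(ky_j)-c(0))$ for $y_j\in[0,1]$, and $c(0)$ elsewhere. Divide by $k$, let $k\to\infty$, and then let $\eta\nearrow1$. This gives the first claim.

For $\zeta\in C_c^\infty(\R^N)$, test the equation $\operatorname{div}\sigma=0$ with $\delta\zeta((z-z_0)/\delta)$. Letting $\delta\to0$ gives $\sigma(\{z_0\})=0$, and letting $\delta\to\infty$ gives $\sigma(\R^N)=0$.

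Let $\phi(z)$ be the infimum of $\int q(c,c')\,ds$ over polygonal curves from $0$ to $z$. By the first claim, $\phi(z)\ge-\|h\|\,|z|$. Also
\[
\phi(z+sa)-\phi(z)\le\int_0^sq(z+\tau a,a)\,d\tau\qquad\text{for }s>0.
\]
Hence $\phi$ is Lipschitz, and $\nabla\phi(z)\cdot a\le q(z,a)$ for almost every $z$ and all $a$. Mollifying in $z$, we get $\nabla\phi_\delta(z)\cdot a\le q_\delta(z,a)$ everywhere. Testing with $\chi(|z|/R)\phi_\delta$ and letting $R\to\infty$ shows that $\int\nabla\phi_\delta\cdot d\sigma=0$. The last claim follows as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Let $u$ be as in \eqref{eq:lifting}, and put $\sigma\coloneqq\gamma-\gamma[u]$. Since $\gamma[u]$ also satisfies \eqref{eq:lifting}, we have $\int\nabla_z\varphi\,d\sigma=0$ for all test functions $\varphi$. Disintegrate $\sigma=\rho\otimes\sigma_x$, where $\rho$ is the projection of $|\sigma|$ to $\Om$. For $\rho$-almost every $x$, the columns $\sigma_x^1,\ldots,\sigma_x^n$ are divergence-free. Define a positive measure $\Lambda$ on $X$ by
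\[
\langle\Lambda,f\rangle\coloneqq\sum_{j=1}^n\int_\Om\int_{\R^N}f_x\Big(z,\frac{d\sigma_x^j}{d|\sigma_x^j|}\otimes e_j\Big)\,d|\sigma_x^j|\,d\rho(x).
\]
It is carried by $\{t=0\}$. By Lemma~\ref{lem:curves}, we have $\Lambda(G)=0$, and $\pi_\#(h\Lambda)\ge0$ for all admissible $h$. As $\Gamma[u]$ satisfies (Y1)--(Y4), so does $\Gamma\coloneqq\Gamma[u]+\Lambda$.

Let $u_i$ be the smooth maps given by Theorem~\ref{thm:main}(ii). The projection of $A\,\Gamma$ to $\Om\times\R^N$ is $\gamma[u]+\sigma=\gamma$, so $\gamma[u_i]\to\gamma$ weakly*. The means of the $u_i$ tend to zero, and subtracting them does not change the limit. Finally,
\[
\lim_{i\to\infty}|Du_i|(\Om)=\langle\Gamma,|A|\rangle\le|Du|(\Om)+\sqrt n\,|\sigma|(\Om\times\R^N).
\]
Since $\sigma_x(\R^N)=0$, the projection of $\gamma$ to $\Om$ is $Du$. Hence the total variation of $\gamma[u]$, which equals $|Du|(\Om)$, is at most that of $\gamma$. The stated bound follows.
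\end{proof}

For Theorem~\ref{thm:lsc} we must also account for mass that escapes to $\partial\Om$ or to $z=\infty$.

\begin{lemma}\label{lem:escape}
In the setting of Theorem~\ref{thm:lsc}, assume \textup{(L1)} and \textup{(L2)}. Let $v_i\in C^\infty(\overline\Om;\R^N)$ converge weakly* to $v$ in $\BV(\Om;\R^N)$, and suppose that $f_x(v_i,\nabla v_i)\,\Ln\mres\Om\to\beta$ weakly* as measures on $\overline\Om$. Then
\[
\beta\mres\Om\ge-C(n)\|f\|\,|Dv|\qquad\text{and}\qquad\beta\mres\partial\Om\ge0.
\]
\end{lemma}

\begin{proof}
We may assume that $\sum_i\|v_i-v\|_{L^1}<\infty$ and that $|\nabla v_i|\,\Ln\mres\Om\to\alpha$ weakly* on $\overline\Om$. Extend $v$ to $\overline v\in\BV(\R^n;\R^N)$ with $|D\overline v|(\partial\Om)=0$.

Fix $x\in\overline\Om$ and let $B=B(x,r)$. There is a function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that
\[
\int_{\Om\cap B}f_y(\psi,\nabla\psi)\,d\Ln(y)\ge-\omega(r)\int_{\Om\cap B}|\nabla\psi|\,d\Ln
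\]
whenever $\psi\in C^\infty(\overline\Om;\R^N)$ is constant outside a compact subset of $B$. For $x\in\Om$ this follows from (L1) and the uniform continuity of $f$. For $x\in\partial\Om$, we first flatten the boundary by a $C^1$ diffeomorphism whose differential at $x$ is the identity. We then use (L2), which extends to $C^1$ maps on the closed half-space by reflection and mollification.

Apply this inequality to $\overline v_B+\eta_k(v_i-\overline v_B)$, with $\eta_k$ as in \eqref{eq:collar}, and let $k\to\infty$ and $i\to\infty$. By \eqref{eq:trace} we obtain, for almost every small $r$,
\[
\beta(B)\ge-\omega(r)\alpha(B)-C(n)(\|f\|+\omega(r))\,|D\overline v|(B).
\]
Since $|\beta|\le\|f\|\alpha$, differentiation with respect to $\alpha+|D\overline v|$ gives $\beta\ge-C(n)\|f\|\,|D\overline v|$. This implies both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
By Proposition~\ref{prop:upper}, we always have $\overline F\le I_f$, and $\overline F\equiv-\infty$ if (L1) fails.

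\subsubsection*{Step 1.}
Assume (L1) and (L2), and let $u_i\to u$ weakly*. As $F$ is continuous on $W^{1,1}$, we may take $u_i\in C^\infty(\overline\Om;\R^N)$. Pass to a subsequence that realizes $\liminf_iF(u_i)$, and along which $\Gamma[u_i]\to\Gamma$ vaguely and $f(x,u_i,1,\nabla u_i)\,\Ln\mres\Om\to\beta$ weakly* on $\overline\Om$. By uniform continuity, for each $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{eq:rec}
|f(x,z,1,A)-f_x(z,A)|\le\eps|A|+C_\eps.
\end{equation}
This and Lemma~\ref{lem:escape} give $\beta\mres\partial\Om\ge0$.

For $R>0$ let $T^R(z)\coloneqq(1-\chi(|z|/R))z$, $v_i\coloneqq T^R\circ u_i$, and $\chi_R(z)\coloneqq\chi(|z|/(2R))$. By \eqref{eq:rec},
\[
\big|(1-\chi_R(u_i))f(x,u_i,1,\nabla u_i)-f_x(v_i,\nabla v_i)\big|
\]
is bounded by the sum of three terms: $C|\nabla u_i|$ on the set $\{R\le|u_i|\le4R\}$, the constant $C+C_\eps$ on the set $\{|u_i|\ge2R\}$, and $\eps|\nabla u_i|$. We apply Lemma~\ref{lem:escape} to $v_i$. For $\eta\in C_c(\Om;[0,1])$ we get
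\begin{align*}
\int\eta\,d\beta\ge{}&\langle\Gamma,\eta\chi_Rf\rangle-C|D(T^R\circ u)|(\Om)-C\,\Gamma(\{|z|\ge R\})\\
&-(C+C_\eps)\,\Ln(\{|u|\ge R\})-C\eps.
\end{align*}
By \eqref{eq:chain}, $|D(T^R\circ u)|(\Om)\le C\,\Gamma[u](\{|z|\ge R\})$. Let $R\to\infty$, then $\eps\to0$, and then $\eta\nearrow1$. With Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, we conclude that
\[
\lim_{i\to\infty}F(u_i)=\beta(\overline\Om)\ge\beta(\Om)\ge\langle\Gamma,f\rangle\ge I_f(u).
\]
Thus $\overline F=I_f$. If in addition $f(x,z,1,\cdot)$ is quasiconvex, then $I_f=F$ on $W^{1,1}$, so $F$ is lower semicontinuous.

\subsubsection*{Step 2.}
Conversely, let $F$ be lower semicontinuous. Then $\overline F=F$ on $W^{1,1}$, so (L1) holds. Suppose that $Qf<f$ at some point $(x,z,1,A)$. By upper semicontinuity of $Qf$, this inequality persists in a neighborhood. For the affine map $u$ with $u(x)=z$ and gradient $A$, we then have $\overline F(u)\le I_f(u)<F(u)$, a contradiction.

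Finally, suppose that (L2) fails at $x_0\in\partial\Om$ for a loop $\psi$ that equals $c$ outside $B(0,1)$. Fix a small $r_0>0$. For $r\ll r_0$, choose disjoint balls $B(x_j,r)$ centered on $\partial\Om\cap B(x_0,r_0)$, whose number is comparable to $(r_0/r)^{n-1}$. Let $u_r\coloneqq\psi((\cdot-x_j)/r)$ in $B(x_j,r)$, and $u_r\coloneqq c$ elsewhere. Then $u_r\to c$ weakly* in $\BV(\Om;\R^N)$ as $r\to0$. The $j$th ball contributes
\[
r^{n-1}\int_{B(0,1)\cap r^{-1}(\Om-x_j)}f(x_j+ry,\psi,r,\nabla\psi)\,dy
\]
to $F(u_r)$. Since $\Om$ is of class $C^1$, these integrals are bounded above by a negative constant when $r_0$ and $r$ are small. Hence $\limsup_{r\to0}F(u_r)<F(c)$, again a contradiction.
\end{proof}

\section{Pointwise convergence}\label{sec:pointwise}

In this section we prove Theorem~\ref{thm:pointwise}, using two known facts. First, if $v\in\BV(B;[0,1])$ vanishes on half of the ball $B$, then
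\begin{equation}\label{eq:cap}
\Hn_\infty(\{x\in B\colon v^*(x)\ge1/2\})\le C(n)|Dv|(B).
\end{equation}
Indeed, by the Poincar\'e and trace inequalities, the extension of $v$ by zero has variation at most $C(n)|Dv|(B)$. One then applies the coarea formula and the boxing argument, as in \cite[Section 6]{BL}. Second, if $E\subset\Om\setminus S_u$ is compact, then $\wu$ is continuous on compact sets $E'\subset E$ with $\Hn_\infty(E\setminus E')$ arbitrarily small. This follows from \cite[Theorem 1.1]{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By the second fact, we may assume that $\wu|_E$ is continuous. It suffices to prove the estimate with $3\delta$ in place of $\delta$ on the left-hand side. Let $m\coloneqq\pi_\#\Gamma$, and let $U\supset E$ be an open subset of $\Om$. For $x\in E$, choose a ball $B\Subset U$ centered at $x$ such that:
\begin{itemize}
\item $m(\partial B)=0$;
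\item $|\wu-\wu(x)|<\delta$ on $E\cap B$;
\item $|u-\wu(x)|<\delta/2$ on three quarters of $B$.
\end{itemize}
By the Besicovitch theorem and compactness, finitely many of these balls $B_j$, with centers $x_j$, cover $E$ with overlap at most $C(n)$.

Put $c_j\coloneqq\wu(x_j)$ and $v_{ij}\coloneqq1-\chi(|u_i-c_j|/\delta)$. For large $i$, the function $v_{ij}$ vanishes on half of $B_j$. Let $x\in E\cap B_j$ be a Lebesgue or jump point of $u_i$ with $|u_i^*(x)-\wu(x)|>3\delta$. Then some one-sided limit of $u_i$ at $x$ has distance more than $2\delta$ from $c_j$, and so $v_{ij}^*(x)\ge1/2$.

Let $Z_j\coloneqq B_j\times\{\delta\le|z-c_j|\le2\delta\}\times\Sigma$. By \eqref{eq:chain} and the vague convergence, $\limsup_i|Dv_{ij}|(B_j)\le C\delta^{-1}\Gamma(Z_j)$. The part of $Z_j$ over $E$ lies in $G^c$. Hence \eqref{eq:cap} gives
\[
\limsup_{i\to\infty}\Hn_\infty\big(E\cap\{|u_i^*-\wu|>3\delta\}\big)
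\le\frac{C(n)}\delta\sum_j\Gamma(Z_j)\le\frac{C(n)}\delta\big(\lambda(E)+m(U\setminus E)\big).
\]
Letting $U$ decrease to $E$ proves the estimate.

If $\lambda(E)=0$, choose a subsequence with $\Hn_\infty(E\cap\{|u_{i_k}^*-\wu|>1/k\})<2^{-k}$. The upper limit of these sets is $\Hn$-negligible, and the subsequence converges on the rest of $E$ wherever the $u_{i_k}^*$ are defined.
\end{proof}

\section{Remarks and examples}\label{sec:examples}

In this section we comment on the results and on their hypotheses.

\begin{remark}
Theorem~\ref{thm:lifting} and its proof settle the decomposition of approximable liftings. They are exactly the measures
\[
\gamma=D^au\otimes\delta_{\wu}+D^cu\otimes\delta_{\wu}+\big(\gamma[u]\mres(J_u\times\R^N)+\sigma\big),
\]
where $u$ has mean zero and $\sigma$ is an arbitrary finite measure whose columns are divergence-free in $z$. The three summands are mutually singular. The fact that the part on the graph is elementary goes back to \cite{RS2}, and what is new is that $\sigma$ is arbitrary. For $N\ge2$, the projection of $|\sigma|$ to $\Om$ can be any finite positive measure, for instance $|D^cu|$. Thus the pointwise convergence $|D^cu|$-almost everywhere proved in \cite{BL} does not exclude additional mass over the Cantor part.
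\end{remark}

The assumption $n\ge2$ cannot be dropped.

\begin{example}
Let $n=1$, $N=2$ and $\Om=(0,1)$. Let $\tau$ be the unit tangent field of the unit circle $S$, and put $\gamma\coloneqq\mathcal L^1\otimes(\tau\,\mathcal H^1\mres S)$. This is a lifting of $u=0$. Suppose that $\gamma[u_i]\to\gamma$ weakly*. Then the graphs of the $u_i$, with the jumps filled in by segments, are curves of bounded length in a bounded set. A subsequence converges uniformly to a rectifiable curve, which must carry $\gamma$. This is impossible, since the support of $\gamma$ is a cylinder.
\end{example}

For signed integrands that depend on $z$, even convexity does not imply lower semicontinuity.

\begin{example}
Let $N=2$, let $\Om$ be of class $C^1$, let $a\in C_c(\Om)$, and consider
\[
F(v)=\int_\Om\Big(\sqrt{1+|\nabla v|^2}+a(x)\sin(v_2)\,\partial_1v_1\Big)\,d\Ln.
\]
If $|a|\le1$, then the recession function is nonnegative, and $F$ is lower semicontinuous by Theorem~\ref{thm:lsc}. Suppose instead that $|a(x)|>1$ at some point $x$. The suitably oriented boundary $c$ of the rectangle $[0,L]\times[-\pi/2,\pi/2]$ satisfies
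\[
\int f_x(c,c'\otimes e_1)\,ds=2L+2\pi-2|a(x)|L<0
\]
for large $L$. By Lemma~\ref{lem:curves}, (L1) fails, and so $\overline F\equiv-\infty$. In contrast, if $\sin(v_2)$ is replaced by $\sin(v_1)$, then the second term of $f_x$ integrates to zero on loops. In that case $F$ is lower semicontinuous for every $a\in C_c(\Om)$, however large.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} describes the limit inside $\Om\times\R^N$. It does not describe the mass that escapes to $\partial\Om$ or to $z=\infty$, although Theorem~\ref{thm:lsc} takes this mass into account. We do not compute $\overline F$ when (L1) holds and (L2) fails. Moreover, our integrands are continuous in $x$ and bounded in $z$, so Theorem~\ref{thm:lsc} does not contain the relaxation theorem of \cite{RS2}, which allows Carath\'eodory integrands with growth in $z$. Finally, admissibility is a nonlocal condition, like quasiconvexity, and we do not give a pointwise criterion for it.
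\end{remark}

\end{document}
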